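\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Cal}{\mathcal}
\newcommand{\R}{\mathbb R}
\newcommand{\barm}{\overline{M}}
\newcommand{\dv}{\operatorname{div}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{Killing tensors and gravitational radiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that gravitational radiation excludes hidden symmetries of an
isolated system. For an asymptotically flat spacetime with smooth null
infinity and non--zero initial mass aspect, Liouville integrability of
the geodesic flow by Killing tensors of any ranks forces the Bondi
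news to vanish. So does a single Carter--like constant. No isometries
are assumed. Combined with a theorem of Alexakis and Schlue, this
gives a Birkhoff theorem for hidden symmetries: sufficiently regular
vacuum spacetimes of this kind are stationary near infinity.

For a radiating spacetime with complete null infinity and constant
non--zero initial mass aspect, the algebra of Killing tensors modulo
the metric embeds into a polynomial ring in one variable. In vacuum,
near all but at most two of the generators that carry radiation, every
Killing tensor is a polynomial in the metric and at most one Killing
field.
\end{abstract}

\maketitle

\section{Introduction}\label{1}

Let $(M,g)$ be a four--dimensional spacetime. A \emph{Killing tensor}
of rank $d$ is a function on $T^*M$ which is a homogeneous polynomial
of degree $d$ on each fibre and is constant along the geodesic flow.
The Hamiltonian $H=g^{-1}$ and the Killing vector fields are examples.
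Polynomials in these are called \emph{reducible}, and the other
Killing tensors are known as hidden symmetries. The basic example is
Carter's constant for the Kerr metric \cite{Carter,WP}, which makes the
geodesic flow Liouville integrable. This raises the problem of
determining which isolated gravitating systems have hidden symmetries.

Most work on this problem assumes stationarity and axial symmetry.
Brink \cite{Brink} proposed a search for Killing tensors of higher rank
in that class. Non--existence results are available for particular
metrics \cite{KM,MPS} and for static metrics and low rank
\cite{Vollmer,Kokkinos}. Without assuming isometries, the Kerr metric
can be characterized by the existence of a Killing spinor \cite{BVK}.
This is a much stronger hypothesis, since in vacuum the divergence of
a Killing spinor is a Killing field. For radiating systems, the case
of rank one is classical. The isometries compatible with null infinity
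and with radiation were determined by Ashtekar--Xanthopoulos \cite{AX}
and Bi\v c\'ak--Schmidt \cite{BS}, see also \cite{BP,VK}, and
\cite{BC} for spatial infinity. We know of no corresponding result for
Killing tensors, even of rank two. In particular, it seems to have been
open whether a radiating isolated system can have a Carter--like
constant or an integrable geodesic flow.

Here we answer both questions in the negative, for all ranks, in the
setting of a smooth null infinity. In Section \ref{2} we show that a
Killing tensor has a boundary value at null infinity, which depends
polynomially on retarded time. Its angular part, the \emph{symbol}, is
a function on $T^*S^2$. The main tool is Proposition \ref{prop-log}.
It identifies a function $\Cal A$, built from the mass aspect and the
news, whose Poisson bracket with a boundary value cannot have poles.
This function arises as the coefficient of a logarithm, when geodesics
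are expanded to fourth order in the rest mass of the particle. The
general principle that branching of solutions obstructs first
integrals is due to Ziglin \cite{Ziglin}.

In Section \ref{3} we compare the pole of $\Cal A$, which is governed
by the radiation, with its behavior at early times, which is governed
by the mass. This gives the following results for any portion of null
infinity that extends to spatial infinity.
\begin{itemize}
\item If the initial mass aspect is non--zero on a dense set and there
  are four independent commuting Killing tensors, then the news
  vanishes. The news also vanishes if there is a Killing tensor with
  the same symbol as Carter's. See Theorem \ref{thm-int}.
\item For vacuum metrics with the regularity required in \cite{AS},
  either hypothesis implies stationarity near infinity, see Corollary
  \ref{cor-stat}. So stationarity, usually an assumption in the search
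  for integrable spacetimes, is a consequence of integrability.
\end{itemize}

If null infinity is complete, the initial mass aspect is a non--zero
constant and there is any radiation at all, then we can describe all
Killing tensors.
\begin{itemize}
\item Modulo $H$, a Killing tensor is determined by its symbol, and the
  symbols are polynomials in one fixed component of angular momentum.
  Hence there is at most one independent polynomial integral besides
  $H$, see Theorem \ref{thm-sym}. No field equations are needed here.
\item In vacuum, either all Killing tensors are polynomials in $H$, or
  there is a Killing field $Z$ near the radiating generators off an
  axis, and all Killing tensors are polynomials in $H$ and $Z$ there.
  For simply connected analytic spacetimes this holds globally, see
  Theorem \ref{thm-red}.
\end{itemize}

\section{Killing tensors at null infinity}\label{2}

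\subsection{Asymptotically flat metrics}\label{2.1}
Let $\barm$ be a connected smooth four--manifold with interior $M$ and
boundary $I\times S^2$, where $I=(-\infty,u_1)$ and $u_1\leq\infty$.
Near the boundary we use coordinates $(\rho,u,x)$, where $\rho=1/r$ is
a defining function, $u\in I$ and $x\in S^2$. The lines $I\times\{x\}$
are the \emph{generators}. A dot denotes $\partial_u$. Norms, traces
and divergences on $S^2$ refer to the round metric $q$.

\begin{definition}\label{def-af}
A Lorentzian metric $g$ on $M$ is \emph{asymptotically flat} if, near
the boundary, $\tilde g=\rho^2g$ has the Bondi--Sachs form
$$
\tilde g=e^{2\beta}(-\rho^2W\,du^2+2\,du\,d\rho)
+h_{AB}(dx^A-U^Adu)(dx^B-U^Bdu)
$$
with coefficients that are smooth up to the boundary and satisfy
\begin{align*}
h&=q+\rho C+O(\rho^2),& W&=1-2\rho\mu+O(\rho^2),\\
\beta&=\rho^2\beta_2+O(\rho^3),& U&=\rho^2Y+O(\rho^3),
\end{align*}
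where $C$ is trace--free. We further require that for some
$\epsilon>0$ the quantities $\dot C,\dot\mu,\dot\beta_2,\dot Y$, and all
their derivatives by $u\partial_u$ and along $S^2$, are
$O(|u|^{-1-\epsilon})$ as $u\to-\infty$. Null infinity is
\emph{complete} if $I=\R$ and these bounds also hold as $u\to\infty$.
\end{definition}

The tensor $N=\dot C$ is the \emph{news} and $\mu$ is the mass aspect.
The smooth function $m=\lim_{u\to-\infty}\mu$ on $S^2$ is the
\emph{initial mass aspect}. For a metric that agrees with Schwarzschild
or Kerr near spatial infinity, $m$ is constant in the rest frame. We
write
$$
\Omega=\{x\in S^2: N(u,x)\neq0\text{ for some }u\in I\}
$$
for the open set of \emph{radiating} generators. The vacuum equations
imply, see \cite{MW},
\begin{equation}\label{vac}
\beta_2=-\tfrac1{32}|C|^2,\qquad Y=-\tfrac12\dv C,\qquad
\dot\mu=\tfrac14\dv\dv N-\tfrac18|N|^2 .
\end{equation}
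So in vacuum the decay condition only has to be imposed on $N$.

We write covectors as $E\,du+p_\rho\,d\rho+p$ with $p\in T^*S^2$, and
put $\xi=\rho p_\rho$. Our sign convention is $\{u,E\}=1$, so that
$\{\log\rho,\xi\}=1$. Inverting $g$ gives
$$
H=e^{-2\beta}\big(2\rho E\xi+\rho^2W\xi^2+2\rho\xi\,U(p)\big)
+\rho^2h^{-1}(p,p),
$$
and hence
\begin{equation}\label{Hexp}
\begin{aligned}
H&=2\rho E\xi+\rho^2(\xi^2+|p|^2)+\rho^3H_3+O(\rho^4),\\
H_3&=-4\beta_2E\xi-2\mu\xi^2+2Y(p)\xi-C(p,p).
\end{aligned}
\end{equation}

The Killing tensors on $M$ form a graded Poisson algebra $\Cal K$. For
a non--empty connected open set $V\subset S^2$ we also need the algebra
$\Cal K(V)$ of germs along $I\times V$ of Killing tensors. These are
defined on the intersection of $M$ with a neighborhood of $I\times V$,
and nothing is assumed about their growth.

We will use three standard facts. For the first two see
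\cite{BCEG}; they only depend on the symbols of the operators, so they
hold in any signature. For the third see \cite{Thompson}.
\begin{itemize}
\item[(F1)] In dimension at least three, the conformal Killing operator
  $\Cal D$ on trace--free symmetric tensors $S$ of a given rank has
  finite type. Thus there is an $n$ such that the derivatives of $S$ of
  order $n+1$ are linear combinations of derivatives of $S$ and
  $\Cal DS$ of order at most $n$, with coefficients that are smooth
  wherever the metric is.
\item[(F2)] On a connected manifold, a Killing tensor of rank $d$ is
  determined by its $d$--jet at one point.
\item[(F3)] On a connected open subset of the round $S^2$, a Killing
  tensor of rank $d$ is a homogeneous polynomial of degree $d$ in the
  angular momentum $L=x\times p\in\R^3$.
\end{itemize}

\subsection{Boundary values and symbols}\label{2.2}
A \emph{formal tensor} of rank $d$ over $V$ is a series
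$\sum_{k\geq k_0}\rho^kG_k$ with $k_0\in\mathbb Z$. Here each $G_k$ is a
polynomial in $\log\rho$ and a homogeneous polynomial of degree $d$ in
$(E,\xi,p)$, with coefficients smooth on $I\times V$. It is a
\emph{formal Killing tensor} if it Poisson commutes with $H$. We say
that a tensor field \emph{has an expansion} if it is asymptotic to a
formal tensor, with all derivatives and locally uniformly on
$I\times V$.

To obtain expansions we transport jets to the boundary by a linear
system which is regular there. The same technique is used for
projective compactifications in \cite[Section 3]{CG}.

\begin{lemma}\label{lem-exp}
Every $K\in\Cal K(V)$ has an expansion.
\end{lemma}
\begin{proof}
We prove by induction on the rank that a symmetric tensor $K$ has an
expansion if $\{K,H\}$ does. Write $K=K^\circ+HK'$ with $K^\circ$
trace--free, and let $\Cal D$ be the conformal Killing operator of
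$\tilde g$. The trace--free part of $\{K,H\}$ is a non--zero constant
multiple of $\rho^2\Cal DK^\circ$. By (F1), the $n$--jet $y$ of
$K^\circ$ satisfies a linear system $\partial_\rho y=Ay+B$, in which $A$
is smooth up to the boundary and $B$ has an expansion. Variation of
constants, starting from a small positive value of $\rho$, shows that
$K^\circ$ has an expansion. Then so does
$H\{K',H\}=\{K,H\}-\{K^\circ,H\}$. Multiplication by $\tilde g^{-1}$ is
an injective bundle map up to the boundary, so $\{K',H\}$ has an
expansion, and the induction hypothesis applies to $K'$.
\end{proof}

Put $w=uE$. Let $\Cal B(V)$ be the algebra of functions on
$T^*(I\times V)$ that are polynomials in $(p,E,w)$ with coefficients
smooth on $V$. For $F\in\Cal B(V)$ we write
$$
F=\textstyle\sum_{l\geq0}E^lF_l(w),
$$
suppressing the dependence of $F_l$ on $(x,p)$.

\begin{prop}\label{prop-bv}
Let $K=\sum\rho^kG_k$ be a formal Killing tensor over $V$. Then $G_k=0$
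for $k<0$, and there is an $F\in\Cal B(V)$ such that
$G_0=\sum_lE^lF_l(uE+\xi)$. The functions $f=F_0(0)$ and
$a=\partial_wF_0(0)$ on $T^*V$ satisfy
\begin{equation}\label{fa}
\{f,|p|^2\}=2a|p|^2 .
\end{equation}
\end{prop}
\begin{proof}
With $t=\log\rho$ we have
\begin{equation}\label{ind}
\{\rho^kG,2\rho E\xi\}
=2\rho^{k+1}\big(E(k+\partial_t-\xi\partial_\xi)G+\xi\dot G\big).
\end{equation}
Let $G_k$ be the first non--zero coefficient, so that \eqref{ind}
vanishes for $G=G_k$. If $\xi^n\gamma$ is its term of lowest degree in
$\xi$, then $(k-n+\partial_t)\gamma=0$. Since $\gamma$ is polynomial in
$t$, we get $k=n\geq0$.

Hence \eqref{ind} vanishes for $k=0$ and $G=G_0=\sum_n\xi^n\gamma_n$.
This says that $\partial_t\gamma_0=0$ and
$E(n-\partial_t)\gamma_n=\dot\gamma_{n-1}$ for $n\geq1$. Inductively, no
$\gamma_n$ depends on $t$. The equation then reads
$\dot G_0=E\partial_\xi G_0$, which gives the stated form of $G_0$.
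Finally, restrict the coefficient of $\rho^2$ in $\{K,H\}$ to $E=\xi=0$.
By \eqref{ind}, $G_1$ does not contribute, and by \eqref{Hexp} what
remains is $\{f,|p|^2\}-2a|p|^2$.
\end{proof}

\begin{definition}
We call $F$ the \emph{boundary value} of $K$ and
$\sigma(K)=f=F|_{E=0}$ its \emph{symbol}. A Killing tensor is
\emph{Carter--like} if its symbol is $|p|^2=|L|^2$.
\end{definition}

Since $\partial_\rho G_0=0$, and $\dot G_0$ vanishes for $E=0$, the map
$\sigma$ is a homomorphism of Poisson algebras. Clearly $\sigma(H)=0$.

\begin{lemma}\label{lem-div}
Let $K$ be an element of $\Cal K$ or of $\Cal K(V)$ whose boundary
value vanishes over some non--empty open set of generators. Then $K$ is
the product of $H$ with a Killing tensor.
\end{lemma}
\begin{proof}
On null covectors, the Hamiltonian flows of $g$ and $\tilde g$ have the
same orbits. The latter flow is transversal to the boundary where
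$E\neq0$. Along an orbit reaching such a point $\xi$ tends to zero, so
the constant value of $K$ is the value of $F$ at the end point. Thus
$K$ vanishes on an open set of null covectors, and $K^\circ$ vanishes on
an open set. Since $K^\circ$ is a conformal Killing tensor on a
connected domain, it vanishes identically by (F1).
\end{proof}

\subsection{A logarithmic obstruction}\label{2.3}
On the subset $E\neq0$ of $T^*(I\times S^2)$ we define
\begin{equation}\label{Adef}
\begin{gathered}
\Cal A=E^{-5}\Psi+E^{-4}A_1+E^{-3}A_2,\\
\Psi=\dot N(p,p),\qquad A_1=4\dot Y(p),\qquad A_2=4\mu-8\dot\beta_2 .
\end{gathered}
\end{equation}
This is homogeneous of degree $-3$ in $(E,p)$, so taking the bracket
with $\Cal A$ lowers degrees by four.

\begin{prop}\label{prop-log}
If $F$ is the boundary value of a formal Killing tensor of rank $d$
over $V$, then $\{F,\Cal A\}$ is the boundary value of a formal Killing
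tensor of rank $d-4$. For $d<4$ this means that $\{F,\Cal A\}=0$.
\end{prop}
\begin{proof}
We restrict the given tensor $K$ to the level $H=\kappa$, where $\kappa$
is a formal parameter. Let $\Cal S$ be the ring of series
$\sum_{k\geq k_0}\rho^kg_k$, where the $g_k$ are polynomials in
$\log\rho$ whose coefficients are smooth functions of $(u,x,E,p)$ for
$E\neq0$. Put $s=\kappa/(2E\rho)$. By \eqref{Hexp}, the equation
$H=\kappa$ has a unique solution $\xi=\Xi=s+\rho\xi_1+\rho^2\xi_2+\dots$
with all $\xi_n$ polynomial in $s$, and
$$
\xi_1=-\frac{s^2+|p|^2}{2E},\qquad
\xi_2=-\frac{2s\xi_1+H_3|_{\xi=s}}{2E}.
$$
We view $\Xi$ and $\bar K=K|_{\xi=\Xi}$ as elements of $\Cal S[[\kappa]]$,
and take all derivatives at fixed $\kappa$. By the chain rule,
$\{K,H\}$ restricts to
$\partial_\xi H\cdot(\rho\partial_\rho\bar K-\{\bar K,\Xi\})$, where the
last bracket is in the variables $(u,x,E,p)$. The first factor is
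invertible, so $\rho\partial_\rho\bar K=\{\bar K,\Xi\}$.

Let $\hat K$ and $\hat\Xi$ be obtained from $\bar K$ and $\Xi-s$ by
replacing $u$ by $u-s/E$ and expanding in $\kappa$. This substitution
preserves the bracket. Since $\{\bar K,s\}=-(s/E)\partial_u\bar K$, we get
\begin{equation}\label{evol}
\rho\partial_\rho\hat K=\{\hat K,\hat\Xi\}.
\end{equation}
The function $\xi_1$ is even in $s$ and independent of $u$. After the
substitution, the coefficient of $s^2$ in $\xi_2$ is therefore
$$
-\frac1{2E}\Big(4\dot\beta_2-2\mu-\frac{2\dot Y(p)}{E}
-\frac{\ddot C(p,p)}{2E^2}\Big)=\frac{E^2}{4}\Cal A .
$$
Putting $P=-|p|^2/(2E)$ and $Q=-1/(8E^3)$, we conclude that
$$
\hat\Xi=\big(\rho P+O(\rho^2)\big)+\kappa\,O(\rho)
+\kappa^2\big(\rho^{-1}Q+\tfrac1{16}\Cal A+O(\rho)\big)+O(\kappa^3),
$$
and there are no logarithms in $\hat\Xi$.

Now insert $\hat K=\sum_b\kappa^bK_b$ into \eqref{evol} and use that
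$k+\partial_t$ is invertible on polynomials in $t=\log\rho$ for $k\neq0$.
It follows that $K_0$ and $K_1$ are power series in $\rho$ without
logarithms, that $K_0=F+\rho\{F,P\}+O(\rho^2)$, and that
$K_2=-\rho^{-1}\{F,Q\}+\gamma+\dots$, where the coefficient $\gamma$ of
$\rho^0$ satisfies
$$
\partial_t\gamma=-\{\{F,Q\},P\}+\{\{F,P\},Q\}+\tfrac1{16}\{F,\Cal A\}.
$$
As $\{P,Q\}=0$, the first two terms cancel by the Jacobi identity.

Let $D$ act on formal series by differentiating each coefficient with
respect to $t$, leaving the powers of $\rho$ untouched. Since $H$ has no
logarithms, $DK$ is a formal Killing tensor. We have shown that its
restriction to $H=\kappa$ is divisible by $\kappa^2$, and that the
coefficient of $\kappa^2\rho^0$ is $\frac1{16}\{F,\Cal A\}$.

Finally, a formal tensor whose restriction is divisible by $\kappa$ is
itself divisible by $H$. Otherwise, consider the leading coefficient of
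its trace--free part, written in terms of $(E,p_\rho,p)$. This is
non--zero and trace--free for $\tilde g$ along the boundary. It also
vanishes for $p_\rho=-|p|^2/(2E)$, that is, on an open part of each null
cone, which is impossible. Applying this twice gives $16DK=H^2K'$, and
$K'$ is a formal Killing tensor with boundary value $\{F,\Cal A\}$.
\end{proof}

Let $\Cal R(V)$ be the space of those $F\in\Cal B(V)$ all of whose
iterated brackets with $\Cal A$ lie in $\Cal B(V)$. By Lemma
\ref{lem-exp} and Proposition \ref{prop-log}, the boundary value of any
element of $\Cal K(V)$ lies in $\Cal R(V)$.

\begin{remark}
In vacuum, $A_2/4=\mu+\frac18C^{AB}N_{AB}$ is the covariant mass aspect,
while $A_1$ and $\Psi$ encode the leading parts of the Weyl components
$\Psi_3$ and $\Psi_4$, see e.g.~\cite{GZ}. We will not need this
interpretation.
\end{remark}

\section{Hidden symmetries of radiating spacetimes}\label{3}

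Throughout this section, $g$ is asymptotically flat in the sense of
Definition \ref{def-af}. We first show that in the presence of
radiation a Killing tensor is determined modulo $H$ by its symbol. Then
we find the possible symbols.

\subsection{Injectivity of the symbol}\label{3.1}
We need two ways of extracting a leading term from $\{F,\Cal A\}$. The
first is to expand in $E$ at fixed $u$. If $F=\varphi E^j+O(E^{j+1})$,
then
\begin{equation}\label{pole}
\{F,\Cal A\}=-(5\dot\varphi\Psi+j\varphi\dot\Psi)E^{j-6}+O(E^{j-5}).
\end{equation}
Note that for $x\in\Omega$, neither $\Psi$ nor $\dot\Psi$ vanishes
identically on the generator over $x$, because $N$ decays.

The second uses the canonical transformations
$S_T(u,x,E,p)=(Tu,x,E/T,p)$. By the decay conditions,
$T^{-3}\Cal A\circ S_T$ converges to $4mE^{-3}$ as $T\to\infty$, locally
in $C^1$ on the set where $u<0$ and $E\neq0$. If $F\in\Cal B(V)$ and
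$F_l=0$ for $l<k$, then $T^kF\circ S_T$ converges to $E^kF_k(w)$. Hence
\begin{equation}\label{scale}
\lim_{T\to\infty}T^{k-3}\{F,\Cal A\}\circ S_T
=4E^{k-3}\big(\{F_k,m\}-3m\,\partial_wF_k\big).
\end{equation}
For $F\in\Cal R(V)$ and $k=0$ the left hand side vanishes, so
\begin{equation}\label{F0}
\{F_0,m\}=3m\,\partial_wF_0 .
\end{equation}

\begin{prop}\label{prop-inj}
Let $V\subset\Omega$ be a connected open set on which $m$ has no zeros.
If $F\in\Cal R(V)$ and $F|_{E=0}=0$, then $F=0$. Hence an element of
$\Cal K$ or $\Cal K(V)$ whose symbol vanishes over $V$ is the product of
$H$ with a Killing tensor.
\end{prop}
\begin{proof}
We may assume that $F$ is homogeneous, and we use induction on its
degree. Suppose that $F\neq0$, let $k$ be minimal with $F_k\neq0$, and
write $F_k=\sum_nc_nw^n$. Put $F'=\{F,\Cal A\}\in\Cal R(V)$, with the
convention that $F'_l=0$ for $l<0$. By \eqref{scale}, we have $F'_l=0$ for
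$l<k-3$, and
\begin{equation}\label{rec}
F'_{k-3}=4\textstyle\sum_n\big(\{c_n,m\}-3(n+1)m\,c_{n+1}\big)w^n .
\end{equation}

Suppose first that $c_0$ is not identically zero. Then $k\geq1$, since
$F|_{E=0}=0$, and $F=c_0E^k+O(E^{k+1})$. By \eqref{pole}, $F'$ has the
non--zero leading term $-kc_0\dot\Psi E^{k-6}$. So $F'\neq0$, and $k\geq6$
because $F'$ has no pole. But then $F'_0=0$, and the induction
hypothesis gives the contradiction $F'=0$.

So $c_0=0$. Considering the first non--zero $c_n$ in \eqref{rec}, we see
that $F'_{k-3}\neq0$. By induction, $F'_0(0)=F'|_{E=0}$ is not identically
zero. This forces $k=3$ and $c_1\neq0$. Thus $F=\varphi E^4+O(E^5)$ with
$\varphi=c_1u+F_4(0)$, and \eqref{pole} gives
$5\dot\varphi\Psi+4\varphi\dot\Psi=0$. Hence $\varphi^5\Psi^4$ is independent
of $u$. It is $O(|u|^{-3})$ as $u\to-\infty$, so it vanishes. Then $\Psi$
vanishes on each generator over which $c_1\neq0$, contradicting
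$V\subset\Omega$.

The last claim now follows from Lemma \ref{lem-div}.
\end{proof}

There is one more consequence of Proposition \ref{prop-log} that we will
use repeatedly. Suppose that a Killing tensor has $a=0$, in the notation
of Proposition \ref{prop-bv}. Then $F=f+Eb+O(E^2)$, where $b=F_1(0)$ is
independent of $u$. Vanishing of the coefficient of $E^{-5}$ in
$\{F,\Cal A\}$ becomes the transport equation
\begin{equation}\label{transport}
\{f,\Psi\}=b\,\dot\Psi .
\end{equation}

\subsection{Integrability and stationarity}\label{3.2}

\begin{thm}\label{thm-int}
Let $g$ be asymptotically flat, and suppose that one of the following
conditions holds.

(i) The initial mass aspect is non--zero on a dense subset of $S^2$, and
$g$ has four algebraically independent, Poisson commuting Killing
tensors of arbitrary ranks.

(ii) The metric $g$ has a Carter--like Killing tensor.

\noindent Then the news vanishes identically.
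\end{thm}

Functionally independent functions are algebraically independent, so
(i) covers Liouville integrability by Killing tensors.

\begin{proof}
(i) If $N\neq0$, choose a disc $V\subset\Omega$ on which $m$ has no zeros.
By (F2), $\Cal K$ embeds into $\Cal K(V)$. Let $\Cal C$ consist of those
$K\in\Cal K(V)$ for which some $H^nK$ is a polynomial in $H$ and the four
given tensors. This is a graded, Poisson commutative algebra. By
Proposition \ref{prop-inj}, the kernel of $\sigma$ on $\Cal C$ is
$H\Cal C$. We claim that
\begin{equation}\label{count}
\dim\sigma(\Cal C_d)\leq2d+1 .
\end{equation}
This implies $\dim\Cal C_d\leq\dim\Cal C_{d-2}+2d+1$, and hence
$\sum_{e\leq d}\dim\Cal C_e=O(d^3)$. But the monomials in four independent
elements make this sum grow at least like $d^4$, a contradiction.

To prove \eqref{count}, note that \eqref{F0} gives $\{f,m\}=3ma$ for any
symbol $f$. Together with \eqref{fa}, this shows that $f$ commutes with
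$|m|^{-2/3}|p|^2$. So all symbols are Killing tensors of the metric
$|m|^{2/3}q$ on $V$. We may assume that $\sigma(\Cal C)$ contains an
element $f_1\neq0$ of some degree $d_1>0$; by (F2) it is non--zero on a
dense set. Choose $y\in T^*V$ with $f_1(y)\neq0$ at which the differentials
of the elements of $\sigma(\Cal C)$ span a space of maximal dimension. By
commutativity, this dimension is one or two.

In the first case each $f\in\sigma(\Cal C_d)$ is a constant multiple of
$|f_1|^{d/d_1}$ near $y$, and \eqref{count} follows from (F2). In the
second, choose $f_2\in\sigma(\Cal C_{d_2})$ with $df_1\wedge df_2\neq0$ at
$y$, and put $\tau=f_2|f_1|^{-d_2/d_1}$. By homogeneity, each
$f\in\sigma(\Cal C_d)$ has the form $|f_1|^{d/d_1}\psi(\tau)$ near $y$. So
vanishing of the $2d$--jet of $f$ at $y$ amounts to $2d+1$ linear
conditions. Since $f$ has degree $d$ in $p$, these imply that the
$d$--jet of the tensor $f$ vanishes at the foot point of $y$. Then $f=0$ by
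(F2), which proves \eqref{count}.

(ii) Here $a=0$ by \eqref{fa}, so \eqref{transport} holds with $f=|p|^2$
and with $b$ linear in $p$. On the unit cotangent bundle $\Sigma$ of $S^2$
it reads $(X+\frac12b\,\partial_u)\Psi=0$, where $X$ is the geodesic vector
field. Let $R$ be the rotation of $p$ by a right angle. As $\Psi$ is
trace--free, $R^*\Psi=-\Psi$, so $\Psi$ is also annihilated by
$R^*X+\frac12(R^*b)\partial_u$. Since $S^2$ has curvature one, the
commutator of these two fields is $\pm\partial_\vartheta+c\,\partial_u$,
where $\vartheta$ is the angle in the fibre. The function $c$ is a constant
multiple of the curl of $b$, so it only depends on $x$. Therefore
$-4\Psi=\partial_\vartheta^2\Psi=c^2\ddot\Psi$. The only decaying solution
is $\Psi=0$, and hence $N=0$.
\end{proof}

To pass to stationarity, we use a theorem of Alexakis and Schlue
\cite[Theorem 1.3]{AS}. It concerns vacuum spacetimes which have the
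asymptotics of Christodoulou and Klainerman and the following further
properties. The initial data agree to leading orders with Kerr data of
positive mass, and the null curvature components $r^5\alpha$ and
$r^4\beta$ are bounded on the initial slice. The spacetime is smooth at
both null infinities, and all coefficients in the expansion of the
curvature there have finite limits towards spatial infinity. The
theorem says that if the Bondi mass is constant on both null infinities,
then the spacetime is \emph{stationary near infinity}. This means that
there is a timelike Killing field on a neighborhood of portions of both
null infinities adjacent to spatial infinity.

\begin{cor}\label{cor-stat}
Let $(M,g)$ be a vacuum spacetime satisfying the regularity hypotheses of
\cite[Theorem 1.3]{AS}. Suppose that the hypotheses of Theorem
\ref{thm-int} hold at future null infinity and, after time reversal, at
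past null infinity. Then $(M,g)$ is stationary near infinity.
\end{cor}
\begin{proof}
By Theorem \ref{thm-int} and \eqref{vac}, the Bondi mass is constant on both
null infinities.
\end{proof}

\subsection{The possible symbols}\label{3.3}
Next we analyze \eqref{transport} for a general symbol. This needs a fact
about flows on $\Sigma\cong SO(3)$. Recall that $L:\Sigma\to S^2$ is a circle
bundle, whose fibres are the orbits of the geodesic flow of $S^2$.

\begin{lemma}\label{lem-dyn}
Let $f$ be a real homogeneous polynomial of degree $d\geq2$ on $\R^3$ which
is not a constant multiple of a power of a linear form. Then a continuous
function on $\Sigma$ that is invariant under the Hamiltonian flow of $f(L)$
is invariant under the geodesic flow.
\end{lemma}
\begin{proof}
We first show that $|f|^{-1/d}$ is integrable on $S^2$. We may assume that
$f$ vanishes at the north pole. In polar coordinates we then have
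$$
f=\sum_{k=1}^df_k(\phi)\sin^k\theta\cos^{d-k}\theta
=\gamma(\phi)\sin\theta\prod_{i=1}^{d-1}\lambda_i(\sin\theta,\cos\theta).
$$
Here $f_k$ is a form of degree $k$ in $(\cos\phi,\sin\phi)$, the $\lambda_i$
are complex linear forms of norm one depending on $\phi$, and $|\gamma|$ is
bounded below by a positive multiple of $\max_k|f_k|$. By H\"older's
inequality, $\int_0^\pi\prod_i|\lambda_i|^{-1/d}d\theta$ is bounded
independently of $\phi$. If all $f_k$ vanished to order $d$ at some angle,
$f$ would be a multiple of a power of a linear form. So $\max_k|f_k|$ has
finitely many zeros, each of order less than $d$, and integrability
follows.

If $f$ is constant on $S^2$, then its flow is the geodesic flow up to
speed. Otherwise $f|_{S^2}$ has finitely many critical values, and the
circles in its regular non--zero level sets fill a dense subset of $S^2$.
Where $f\neq0$, the flow of $h=|f|^{1/d}$ has the same orbits as that of $f$.
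It commutes with the geodesic flow and covers the Hamiltonian flow of
$h|_{S^2}$ with respect to the area form.

Consider a smooth family of such circles, on which $h=c$. Let $\tau(c)$ be
the period on the circle. On the torus above it, the time--$\tau(c)$ map
equals the geodesic flow for some time $\zeta(c)$. Closing an orbit segment
by the geodesic flow, we get a loop on which the canonical one--form has
integral $c\tau-\zeta$, since $h$ is homogeneous of degree one. By Stokes'
theorem the derivative of this integral with respect to $c$ is $\tau$. So
$\zeta'=c\tau'$. If $\tau$ is never constant on an interval, then
$\zeta/2\pi$ is irrational for a dense set of circles. The orbits above
these circles are dense in their tori, and the lemma follows by
continuity.

It remains to exclude that $\tau$ is constant on an interval. Let $O$ be the
component of $\{f\neq0\}\subset S^2$ containing the corresponding circles.
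The flow of $h$ on $O$ is complete and real analytic, so its time--$\tau$ map
is the identity on all of $O$. We get an effective circle action on the
oriented surface $O$, which is thus free away from its fixed points. If
$O=S^2$, there are exactly two fixed points. But then $f$ has no zeros, so
it is even and has at least four critical points. If $O\neq S^2$, then $h$
takes all small positive values on $O$. The coarea formula gives
$\int_Oh^{-1}\geq\tau\int_0^{c_0}dc/c=\infty$ for some $c_0>0$, which
contradicts the first paragraph.
\end{proof}

From now on we assume that null infinity is complete and that $m$ is a
non--zero constant. By \eqref{F0}, any boundary value then satisfies
$F_0=f$. So $a=0$ and \eqref{transport} holds. By \eqref{fa} and (F3), each
symbol is a polynomial in $L$.

\begin{prop}\label{prop-sym}
Let $V$ be obtained from a component $\Omega_0$ of $\Omega$ by removing
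finitely many points. Then there is a unit vector $e\in\R^3$ such that
$\sigma(\Cal K(V))\subset\R[\ell]$, where $\ell=e\cdot L$.
\end{prop}
\begin{proof}
Let $f$ be a homogeneous symbol. The decay at both ends allows us to form
$\Psi_\omega=\int_\R e^{-i\omega u}\Psi\,du$ for $\omega\in\R$, and
\eqref{transport} gives
\begin{equation}\label{fourier}
\{f,\Psi_\omega\}=i\omega\,b\,\Psi_\omega
\end{equation}
over $V$. As $b$ is real, $\{f,|\Psi_\omega|^2\}=0$ over $V$ and hence over
$\Omega_0$. Define $\Theta$ on $\Sigma$ to be $|\Psi_\omega|^2$ over
$\Omega_0$ and zero elsewhere. Since $\Psi$ vanishes over
$\partial\Omega_0$, this function is continuous and invariant under the flow
of $f$.

Suppose that $f$ is not a multiple of a power of a linear form. By Lemma
\ref{lem-dyn}, $\Theta$ is invariant under the geodesic flow. It is also
invariant under the rotation $R$, and together these generate a transitive
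group on $\Sigma$. So $\Theta$ is constant. If it is non--zero, then
$\Psi_\omega$ has no zeros on $\Sigma$. On a fibre of $\Sigma$ over a point
$x$ we have $\Psi_\omega=c_+e^{2i\vartheta}+c_-e^{-2i\vartheta}$, so its winding
number is $\pm2$. This is impossible because $\pi_1(\Sigma)$ is finite. Hence
$\Theta=0$ for every $\omega$, contradicting $\Omega_0\subset\Omega$.

So each homogeneous symbol is a multiple of a power of a linear form.
Applying this to products of symbols shows that all these linear forms are
proportional.
\end{proof}

\begin{thm}\label{thm-sym}
Let $g$ be asymptotically flat, with complete null infinity and constant
non--zero initial mass aspect. Suppose that the news does not vanish
identically. Then there is a unit vector $e\in\R^3$ such that the symbol
embeds $\Cal K/H\Cal K$ into $\R[e\cdot L]$. In particular, the space of
Killing tensors of rank $d$ has dimension at most $\lfloor d/2\rfloor+1$, and
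any three Killing tensors are algebraically dependent.
\end{thm}
\begin{proof}
Apply Propositions \ref{prop-inj} and \ref{prop-sym} to a component of
$\Omega$. This gives the embedding, and thus
$\dim\Cal K_d\leq\dim\Cal K_{d-2}+1$. So $\sum_{n\leq d}\dim\Cal K_n=O(d^2)$,
which leaves no room for three independent elements.
\end{proof}

If $g$ has a non--zero Killing field $Z$, then the monomials in $H$ and $Z$
attain this bound, so $\Cal K=\R[H,Z]$. In particular, axisymmetric metrics as
in Theorem \ref{thm-sym} have no hidden symmetries.

\subsection{Reducibility}\label{3.4}
We finish by showing that in vacuum a Killing tensor with symbol $\ell^d$
produces a Killing field. The first step is to take a root of its boundary
value. Let $\Omega_0$ be a component of $\Omega$ and put
$V=\Omega_0\setminus\{\pm e\}$. Then $\ell=e\cdot L$ is a non--zero linear form
on each fibre of $T^*V$.

\begin{lemma}\label{lem-root}
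In the setting of Theorem \ref{thm-sym}, assume \eqref{vac}. If
$K\in\Cal K(V)$ has symbol $\ell^d$ with $d\geq1$, then its boundary value is
$F=(\ell+\alpha E)^d$ for some $\alpha\in C^\infty(V)$.
\end{lemma}
\begin{proof}
Given a non--empty open subset of $V$, choose $\omega\neq0$ such that
$\Psi_\omega$ is not identically zero over it. There we write
$\Psi_\omega=\ell^n\chi$ with $n$ maximal. By \eqref{fourier},
$d\,\ell^{d-1}\{\ell,\chi\}=i\omega b\chi$. So $\ell^{d-1}$ divides $b$ at any
point at which $\ell$ does not divide $\chi$. Hence $\ell^{d-1}$ divides $b$ on a
dense set, and thus $b=d\,\alpha\,\ell^{d-1}$ with $\alpha\in C^\infty(V)$.
Writing $\Cal LB=\{\ell,B\}-\alpha\dot B$, equation \eqref{transport} becomes
$\Cal L\Psi=0$. For $z=\ell+\alpha E$ we obtain
$$
\{z,\Cal A\}=\big(\Cal LA_1+2\Psi(\nabla\alpha,p)\big)E^{-4}+\nu E^{-3},
$$
where $\Psi$ is viewed as a bilinear form and $\nu$ is a function of $(u,x)$.
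Rotations commute with the divergence, so $\Cal L\Psi=0$ implies
$\Cal L(\dv\Psi)=\dot\Psi(\nabla\alpha,\cdot)$. By \eqref{vac},
$\dot A_1=-2(\dv\Psi)(p)$. So the coefficient of $E^{-4}$ is independent of $u$,
and it vanishes because it decays.

Put $\Phi=F-z^d\in\Cal B(V)$. Then $\Phi_0=0$, $\Phi_1(0)=0$ and
\begin{equation}\label{Phi}
\{\Phi,\Cal A\}=\{F,\Cal A\}-d\,\nu z^{d-1}E^{-3},\qquad
\{F,\Cal A\}\in\Cal B(V).
\end{equation}
At fixed $u$ we have $\Phi=\varphi_2E^2+\varphi_3E^3+O(E^4)$, where $\varphi_j$ is a
polynomial of degree less than $j$ in $u$.

We will use the following observation twice. Let $\psi\neq0$ be an affine
function on $\R$, and let $\chi$ be a smooth function tending to zero at
$-\infty$. If $5\dot\psi\chi+j\psi\dot\chi=0$ for a positive integer $j$, then
$\chi=0$. Indeed, $\psi^5\chi^j$ is constant, and it vanishes because $\psi$
either has a zero or is constant.

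By \eqref{pole}, the coefficient of $E^{-4}$ in \eqref{Phi} gives
$5\dot\varphi_2\Psi+2\varphi_2\dot\Psi=0$. Since $V\subset\Omega$, the observation
shows that $\varphi_2=0$. The coefficient of $E^{-3}$ now gives
\begin{equation}\label{phi3}
5\dot\varphi_3\Psi+3\varphi_3\dot\Psi=d\,\nu\,\ell^{d-1}.
\end{equation}
In particular $\nu=O(|u|^{-1-\epsilon})$, so by \eqref{Phi},
$T^{-2}\{\Phi,\Cal A\}\circ S_T$ tends to zero. Then \eqref{scale} with $k=1$ shows
that $\partial_w\Phi_1=0$. Hence $\Phi_1=0$, and $\varphi_3$ is affine in $u$.

Suppose that $\varphi_3$ does not vanish identically on some generator. On
that generator, write $\varphi_3=\ell^n\psi$ and $\Psi=\ell^{n'}\chi$ with $n$ and $n'$
maximal. Then $n\leq d-3$, since $\varphi_3$ has degree $d-3$ in $p$. Also
$n'\leq1$, since $\Psi$ is trace--free. Divide \eqref{phi3} by $\ell^{n+n'}$ and
evaluate at a covector $p\neq0$ with $\ell(p)=0$. This gives
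$5\dot\psi\chi+3\psi\dot\chi=0$ for two non--zero functions of $u$, which
contradicts the observation.

So $\varphi_3=0$, and $\nu=0$ by \eqref{phi3}. Thus $z$ commutes with $\Cal A$ and
$\Phi\in\Cal R(V)$. By Proposition \ref{prop-inj}, $\Phi=0$.
\end{proof}

\begin{thm}\label{thm-red}
In the setting of Theorem \ref{thm-sym}, assume that $g$ is Ricci flat near the
boundary and that $\Cal K\neq\R[H]$. Let $\Omega_0$ be any component of $\Omega$ and
put $V=\Omega_0\setminus\{\pm e\}$. Then there is a Killing field $Z$ near
$\R\times V$ such that $\Cal K(V)=\R[H,Z]$.

If in addition $g$ is real analytic on $M$ and $M$ is simply connected, then $Z$
extends to $M$ and $\Cal K=\R[H,Z]$.
\end{thm}
\begin{proof}
There is a Killing tensor $K$ of some rank $d\geq1$ which is not divisible by
$H$. By Theorem \ref{thm-sym} we may assume that its symbol is $\ell^d$. By Lemma
\ref{lem-root}, its boundary value over $V$ is $z^d$ with $z=\ell+\alpha E$.

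Let $\Cal N$ be the bundle of non--zero null covectors of $\tilde g$. Given
$y\in\R\times V$, choose $\pi\in\Cal N_y$ with $E\neq0$ and $z=0$. The geodesic flow
of $\tilde g$ is transversal to the boundary at $\pi$. So $z$ extends to a smooth
function $J$ near $\pi$ in $\Cal N$ which is constant along this flow. As in the
proof of Lemma \ref{lem-div}, we get $K=J^d$. Since $(E,p)$ are coordinates on
$\Cal N_y$ near $\pi$, the differential of $J$ along the fibres is non--zero there.
Hence for $y'\in M$ close to $y$, the restriction of $K$ to $\Cal N_{y'}$ is not
identically zero, but vanishes to order $d$ along a curve of real null
directions.

The complex null directions at $y'$ form a quadric
$\mathbb{CP}^1\times\mathbb{CP}^1$, on which $K$ cuts out a divisor of bidegree
$(d,d)$. This divisor has a component $\Gamma$ of multiplicity at least $d$ with
infinitely many real points. A line on the quadric has only one real point, so
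both degrees of $\Gamma$ are positive. Thus $\Gamma$ is a real plane section, and
the divisor equals $d\cdot\Gamma$. So on $\Cal N_{y'}$, the tensor $K$ is a multiple
of the $d$th power of a real linear form, and $J$ is the restriction of a linear
form $Z(y')$.

Evaluating $J$ on four linearly independent local sections of $\Cal N$ shows that
$Z$ is a vector field which is smooth up to the boundary, where it equals $z$. It
is determined up to sign by $K$, and the sign is fixed by $z$. So these local
fields fit together near $\R\times V$. The quadratic form $\{Z,H\}$ vanishes on an
open part of each null cone, and hence $\{Z,H\}=\lambda H$ for a function
$\lambda$.

Since $Z$ is tangent to the boundary, $\lambda$ is smooth up to the boundary and
$Z=z+\eta\xi+O(\rho)$ for a function $\eta(u,x)$. By \eqref{ind}, the coefficient of
$\rho E\xi$ in $\{Z,H\}=\lambda H$ gives $\lambda|_{\rho=0}=-\eta$. The coefficient of
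$\rho^2$, restricted to $E=\xi=0$, gives $\lambda|_{\rho=0}=-2\eta$. So $\lambda$ vanishes
on the boundary. For a conformal Killing field of a Ricci flat metric, the
Hessian of $\lambda$ is zero, so $\lambda$ is affine along geodesics. The null
geodesics that reach the boundary transversally have infinite affine length,
and they cover a neighborhood of $\R\times V$. Hence $\lambda=0$, and $Z$ is a
Killing field with symbol $\ell$.

By Proposition \ref{prop-sym}, any $K'\in\Cal K(V)$ of rank $n$ now has symbol
$c\,\ell^n$ for a constant $c$. By Proposition \ref{prop-inj},
$K'-cZ^n\in H\Cal K(V)$, and induction on the rank gives $\Cal K(V)=\R[H,Z]$.

On a simply connected analytic manifold, local Killing fields extend globally
by Nomizu's theorem \cite{Nomizu}, whose proof applies in any signature. The
last claim thus follows from (F2).
\end{proof}

\begin{remark}
(i) The Kerr metric shows that Theorems \ref{thm-sym} and \ref{thm-red} fail
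without radiation.

(ii) For metrics that are only smooth, Theorem \ref{thm-red} gives reducibility
near the indicated generators, and we do not claim that $Z$ extends further.
Theorem \ref{thm-sym} is a global statement in the smooth case as well. We have
not treated metrics whose expansion at null infinity contains logarithms.
\end{remark}

\end{document}
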